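# Proving an Exponential Advantage of Machine-Learning-Enhanced Monte Carlo for Spin-Glass Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global Annealing (GA) is a Monte Carlo scheme whose global moves are proposed by a network trained on the evolving population. It was recently found to run faster than Simulated Annealing (SA) and Population Annealing (PA) on three-dimensional spin glasses of up to $N=2744$ spins. Timings at such sizes cannot distinguish a constant factor from a difference in scaling. We prove that the difference can be exponential. On the strongly disordered Edwards–Anderson model in three dimensions, GA with a one-layer autoregressive network finds the exact ground state in polynomial time, training included. On the same instances, SA and PA need $e^{cN}$ sweeps for every cooling schedule and population size. For Gaussian couplings we prove that SA needs $e^{c\sqrt N}$ sweeps, that PA with $K$ temperatures needs $N^{-1}e^{c\sqrt{N/K}}$, and that the Huse–Fisher lower bound on the residual energy holds. When the Gaussian model is diluted below the percolation threshold, these bounds persist, while GA with a tabular network runs in polynomial time. The scaling of GA on the undiluted Gaussian model remains open.

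---

Whether learning can make a general-purpose optimizer faster is usually decided by timing experiments. Del Bono, Ricci-Tersenghi and Zamponi [1] carried out such an experiment on the three-dimensional Edwards–Anderson (EA) model. They compared SA [2] and PA [3] with GA [4], and found GA to be the fastest at their largest size. The comparison necessarily covers few sizes and a limited range of hyperparameters. They left open how the resources needed to reach the exact minimum grow with $N$.

Other work on GA does not settle this question. It has been studied analytically on the Curie–Weiss ferromagnet [5], which is easy to optimize by local moves. Learned proposals fail on some hard mean-field problems [6]. On a random-graph spin glass they improve the dynamical exponent numerically, but the cost of the training data grows faster than the gain [7].

The closest rigorous results come from evolutionary computation, where crossover is known to help on ferromagnetic rings and trees [8]. These results involve no learning and no comparison with PA. Algorithms that learn a model of their population have also been applied to spin glasses numerically [9]. Recent slow-mixing theorems for spin glasses [10] concern equilibration from a worst-case start, and do not bound the time at which a cooling run first meets a ground state. For cooling, the standard reference is the heuristic two-level-system argument of Huse and Fisher [11].

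We establish three results.

- **An exponential advantage (Theorem 1).** On the strongly disordered EA model [12], GA with the network of Ref. [1] finds the ground state in polynomial time. SA and PA need time exponential in $N$, however they are tuned.
- **Lower bounds on the benchmark of Ref. [1] (Theorem 2).** With Gaussian couplings, SA needs stretched-exponential time. So does PA with at most $N^{1-a}$ temperatures, for any $a>0$ and any population size.
- **An advantage with Gaussian couplings (Theorem 3).** On a sufficiently diluted lattice these lower bounds still hold, while GA with a tabular network runs in polynomial time.

To our knowledge, these are the first proofs of a superpolynomial advantage of GA over SA and PA. They include the cost of producing the training data and of training.

We first define the models and solvers (Algorithms), then state the theorems (Results) and their limits (Discussion). All proofs are in Materials and Methods.

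## I. Algorithms

### A. Combinatorial optimization

Consider a periodic cubic lattice of even side $L$, with $N=L^3$ spins $\sigma_i=\pm1$ and $3N$ bonds. The energy and the Gibbs–Boltzmann distribution are

$$H(\sigma)=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j,\qquad \rho_\beta(\sigma)\propto e^{-\beta H(\sigma)} .$$

The task is to find a ground state, that is, a configuration of energy $E_0=\min H$. A bond is *satisfied* if $J_{ij}\sigma_i\sigma_j>0$.

Attach an independent standard normal variable $g_e$ to each bond $e$. We use two ensembles.

- **Gaussian, with occupation $p\in(0,1]$.** Independently for each bond, $J_e=g_e$ with probability $p$ and $J_e=0$ otherwise. The benchmark of Ref. [1] is $p=1$.
- **Strongly disordered.** Here $J_e=\operatorname{sgn}(g_e)|g_e|^\lambda$ with $\lambda=N^4$. This is a version of the model of Newman and Stein and of Cieplak, Maritan and Banavar [12]. It has the same frustrated plaquettes and the same ordering of bond strengths as the benchmark.

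A property holds for a *typical instance* if its probability over the couplings tends to one as $N\to\infty$.

### B. Details of the analyzed algorithms

We follow the conventions of Ref. [1]. A *sweep* updates first the even and then the odd sublattice. A spin flips if $U\le e^{-\beta\Delta H}$, where $U$ is a fresh uniform number in $[0,1]$. Each algorithm is given $M$ independent replicas drawn from $\rho_{\beta_0}$ and follows a schedule $\beta_0\le\beta_1\le\dots\le\beta_K$. We write $\rho_k=\rho_{\beta_k}$. Stage $k=1,\dots,K$ is as follows.

- **SA** applies $\theta_k\ge1$ sweeps at $\beta_k$ to every replica.
- **PA** first resamples the population multinomially with weights $e^{-(\beta_k-\beta_{k-1})H}$, and then proceeds as SA.
- **GA** trains a generative model $q$ on the current population. Each replica then makes $\theta_g$ global moves, each followed by $\theta_l$ sweeps at $\beta_k$. A global move proposes $\sigma'\sim q$ and accepts it with probability
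$$\min\left[1,\frac{\rho_k(\sigma')\,q(\sigma)}{\rho_k(\sigma)\,q(\sigma')}\right].\tag{1}$$

The network of Ref. [1] is the shallow MADE [13] in raster order,

$$q(\sigma)=\prod_{i=1}^N\frac{e^{\sigma_if_i}}{2\cosh f_i},\qquad f_i=\sum_{j<i}W_{ij}\sigma_j .\tag{2}$$

We train it on the same loss, the population average of $-\ln q$. In place of Adam, we use full-batch gradient descent started from $W=0$ at each stage.

For SA and PA, the hyperparameters are fixed before the run but may depend on the instance in any way. A configuration is *visited* if some replica holds it initially or at the end of a sweep. We charge these algorithms only for their total number of sweeps, $S=M\sum_k\theta_k$. If $P$ is the probability of visiting a ground state, the *time to solution* is $S/P$, which accounts for restarts. For GA we count all arithmetic operations on real numbers.

## II. Results

### A. The advantage can be exponential

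**Theorem 1.** *There is $c>0$ such that the following hold for a typical strongly disordered instance.*

*(a) Run GA with the network (2) and the logarithmically spaced schedule*
$$\beta_k=N^{-\lambda}e^{k\lambda/N^2},\qquad 0\le k\le K=\lceil4N^2\ln N\rceil .$$
*Take $M=N^7$, $\theta_g=\lceil\ln^2N\rceil$, any constant $\theta_l\ge0$, and $4N^2$ gradient steps per stage with learning rate $1/N$. With probability $1-o(1)$, all final replicas are ground states. The run takes $O(N^{13}\ln N)$ operations.*

*(b) For SA and PA with $\beta_0\le1$, and any population size, schedule and numbers of sweeps,*
$$S/P\ge e^{cN}.$$

Exhaustive search examines $2^N$ configurations, so the order of the exponent in (b) is the largest possible. The hyperparameters in (a) do not depend on the instance, and the network is never shown the couplings. We have not tried to minimize the degree of the polynomial.

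The mechanism is the following. Strong bonds bind spins into rigid clusters, whose relative orientations begin to matter only after local moves can no longer reverse them. From then on, PA can only choose among the combinations of orientations already in its population. This limitation of resampling has been noted before, for example in Ref. [14]. The network learns that the clusters can be reversed independently, and so proposes combinations that no replica contains.

### B. Local annealing is slow on Gaussian instances

**Theorem 2.** *Fix $p\in(0,1]$ and $\beta_0>0$. There is $c=c(p,\beta_0)>0$ such that a typical Gaussian instance has the following property, simultaneously for all choices of the other hyperparameters. Let $r=0$ for SA and $r=K$ for PA, and let $\Lambda=\ln(NS)$. If $(r+1)\Lambda^2\le cN$, then with probability at least $1-e^{-cN/\Lambda}$ every visited configuration satisfies*
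$$\frac{H(\sigma)-E_0}{N}\ge\frac{c}{\Lambda^2}.\tag{3}$$
*Consequently, with no condition on $S$,*
$$S/P\ \ge\ \frac1N\exp\sqrt{\frac{cN}{r+1}} .\tag{4}$$

At $p=1$ this gives a lower bound for the scaling question raised in Ref. [1], on the same ensemble. Equation (3) is a rigorous form of the inverse-square-logarithmic bound predicted by Huse and Fisher [11]. The idea of counting two-level systems is theirs. We exhibit such systems inside the EA model and control their dynamics while the rest of the sample is out of equilibrium.

### C. An advantage with Gaussian couplings

The coupling distribution in Theorem 1 broadens with $N$. A separation also holds for a fixed distribution, if the network is richer than Eq. (2).

Let $p_c$ be the bond percolation threshold of the cubic lattice. For each connected cluster $C$ of nonzero bonds, let $n_C(\omega)$ be the number of replicas whose restriction to $C$ equals $\omega$. The *tabular network* is

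$$q(\sigma)=\prod_Cq_C(\sigma_C),\qquad q_C(\omega)=\frac{n_C(\omega)+N^2}{M+N^2\,2^{|C|}} .\tag{5}$$

This is the autoregressive model in which each spin may depend arbitrarily on the earlier spins of its cluster, fitted by maximum likelihood with pseudocounts.

**Theorem 3.** *Fix $0<p<p_c$ and $\beta_0>0$. Let $\beta_k=\beta_0e^{k\eta}$ with $\eta=N^{-1/2}\ln^{-3}N$, and stop at the first $K$ with $\beta_K\ge N^4$. There is a population size $M$, polynomial in $N$, such that on a typical Gaussian instance GA with the network (5), $\theta_g=\lceil\ln^2N\rceil$ and any constant $\theta_l\ge0$ ends with all replicas in ground states, with probability $1-o(1)$. Its running time is polynomial in $N$.*

This schedule has $K=O(\sqrt N\ln^4N)$ temperatures. By Theorem 2, PA on the same instances and the same schedule needs time $\exp(c'N^{1/4}/\ln^2N)$ for some $c'>0$, whatever its population size and numbers of sweeps. SA needs time $\exp(c'\sqrt N)$ on every schedule.

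## III. Discussion

Ref. [1] measured a finite speedup of GA at finite size. Theorem 1 shows that the same scheme and architecture, on the same lattice, can outperform the same two competitors by an exponential factor. No tuning or faster implementation of SA and PA can close this gap.

The proofs also indicate why GA can be less sensitive than PA to the population size. One resampling step raises the probability of any event by a factor of at most $M$, whereas the number of frozen degrees of freedom to be set correctly is almost extensive. A learned model estimates all of them in parallel from the same replicas. Our upper bounds allow $\theta_l=0$ because the network is trained accurately. This is compatible with the need for local moves when training is short [1,5].

The results have the following limits.

1. We do not prove an advantage of GA on the undiluted Gaussian model. There we bound only its competitors.
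2. The ensembles of Theorems 1 and 3 can be solved in polynomial time by special-purpose methods, namely a greedy spanning tree and enumeration of clusters. The separations are between general-purpose annealers. Parallel tempering and cluster moves [15] are not covered.
3. The PA bound of Theorem 2 is superpolynomial only for $K\ll N/\ln^2N$. Theorem 1(b) has no such restriction.
4. The statements are asymptotic. Their constants are too poor to predict timings at the sizes simulated in Ref. [1].

## IV. Materials and Methods

### A. General details

Throughout, $N$ is large. A quantity is *negligible* if it decays faster than every power of $N$. Distances between distributions are in total variation.

We use a local form of the standard minorization bound for independence samplers [16].

**Lemma 1.** *Suppose that $\rho\le Bq$ on a set $\Omega$. Start a replica anywhere and apply $\theta_g$ global moves with target $\rho$, interleaved with sweeps that preserve $\rho$. Let $P_{\rm exit}$ be the probability that the replica lies outside $\Omega$ just before at least one global move. Then the distance of its final law from $\rho$ is at most*
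$$\bigl(1-\rho(\Omega)/B\bigr)^{\theta_g}+\rho(\Omega^c)+P_{\rm exit}.$$

*Proof.* By Eq. (1), for $\sigma,\sigma'\in\Omega$ the transition probability is at least
$$\min\left[q(\sigma'),\ \rho(\sigma')\frac{q(\sigma)}{\rho(\sigma)}\right]\ge\frac{\rho(\sigma')}{B}.$$
A global move from $\Omega$ can therefore be realized so that, with probability $\rho(\Omega)/B$, it makes a fresh draw from $\rho(\cdot\,|\,\Omega)$. At the first such draw the law is at distance $\rho(\Omega^c)$ from $\rho$. Later moves preserve $\rho$ and cannot increase this distance. The probability that no such draw occurs is at most $(1-\rho(\Omega)/B)^{\theta_g}+P_{\rm exit}$. ∎

Each GA stage is a Markov kernel on populations, so the errors of successive stages at most add. Since $K$ is polynomial, it suffices to prove the following, uniformly in $k$.

> **(∗)** If stage $k+1$ receives $M$ independent samples of $\rho_k$, its output is at negligible distance from $M$ independent samples of $\rho_{k+1}$.

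Given the input population, the network is fixed and the replicas move independently. The distance in (∗) is thus at most the probability that training fails, plus the expected sum over replicas of the bound in Lemma 1 when it succeeds. The lemma holds for every starting point, so the training configurations may be reused as starting points.

### B. Global Annealing at strong disorder: proof of Theorem 1(a)

*Typical couplings.* Put $\ell_e=\ln|g_e|$ and $x_k=-\ln N+k/N^2$, so that $\beta_k|J_e|=e^{\lambda(x_k+\ell_e)}$. Put also $d=N^{-7/2}$ and $R=e^{\lambda d}=e^{\sqrt N}$. The density of $\ell_e$ is at most $\sqrt{2/\pi}\,e^{-1/2}<1/2$. Union bounds give the following estimates.

| Event | Failure probability |
|---|---|
| All $\ell_e$ lie in $[-2\ln N,\frac12\ln N]$ | $O(1/N)$ |
| Any two $\ell_e$ differ by at least $d$ | $O(N^2d)$ |
| No $x_k+\ell_e$ lies in $(-d,d)$ | $O(NKd)$ |
| No three $\ell_e$ lie in an interval of length $N^{-2}$ | $O(N^3N^{-4})$ |

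All four tend to zero, and we assume these events. Any two bond strengths then differ by a factor of at least $R$. At stage $k$, every bond is either *frozen*, with $\beta_k|J_e|\ge R$, or *free*, with $\beta_k|J_e|\le1/R$. All bonds are free at $k=0$, all are frozen at $k=K$, and at most two freeze at each stage.

*The equilibrium distribution.* Scan the frozen bonds in order of decreasing strength, and keep each one that does not close a cycle with those already kept. This is the greedy construction of Ref. [12]. It gives a forest $F_k$, in which we count isolated sites as trees. Let $V_k$ be the set of configurations that satisfy all bonds of $F_k$. Each tree has two allowed states, and $F_{k+1}$ adds at most two bonds to $F_k$. Hence
$$V_{k+1}\subseteq V_k,\qquad |V_{k+1}|\ge|V_k|/4 .$$

Take $\sigma\notin V_k$ and $\sigma'\in V_k$, and let $e$ be the strongest bond of $F_k$ that $\sigma$ violates. Any stronger bond either lies in $F_k$, or has its ends joined by a path of still stronger bonds of $F_k$. It therefore contributes equally to the two energies. Summing the weaker bonds as a geometric series gives
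$$H(\sigma)-H(\sigma')\ge2|J_e|-\frac{2|J_e|}{R-1}\ge|J_e|\ge\frac{R}{\beta_k}.$$
In particular $F_K$ is a spanning tree and $V_K$ is the pair of ground states.

Within $V_k$ only free bonds change state, so $\beta_kH$ varies by at most $6N/R$. We obtain
$$\rho_k\le e^{-R}\ \text{ outside }V_k,\qquad \rho_k\le\frac{e^{6N/R}}{|V_k|}\ \text{ on }V_k .\tag{6}$$
Thus $\rho_k$ is at negligible distance from the uniform distribution on $V_k$. Since $M$ is polynomial, we may take the input in (∗) to be independent and uniform on $V_k$.

*Training.* The next lemma uses the fact that gradient steps on a smooth convex loss are nonexpansive, as in Ref. [17].

**Lemma 2.** *Train the network (2) as in Theorem 1(a) on $M$ independent uniform samples from $V_k$. Except with negligible probability, $q\ge e^{-1/4}/|V_k|$ on $V_k$ and $q\ge e^{-17N^3}$ everywhere.*

*Proof.* Let $G_{ij}$ be the mean of $\sigma_i\sigma_j$ over $V_k$. It equals $\pm1$ if $i$ and $j$ lie in the same tree, and zero otherwise. Let $\hat G_{ij}$ be the sample mean, and put $\zeta=1/(32N^3)$. By Hoeffding's inequality, $|\hat G_{ij}-G_{ij}|\le\zeta$ for all pairs, except with probability at most $2N^2e^{-M\zeta^2/2}$. This is negligible.

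The loss is a sum over the rows of $W$, which therefore evolve separately. Fix $i$ and write $w=(W_{ij})_{j<i}$. A gradient step is the map
$$\Phi(w)=w+\frac1N\,\overline{\bigl[\sigma_i-\tanh(w\cdot\sigma_{<i})\bigr]\sigma_{<i}},$$
where the bar denotes the sample mean. The Hessian of the row loss is positive semidefinite with trace at most $N$. Hence $\Phi$ is 1-Lipschitz in the Euclidean norm.

We compare the iterates $w_t=\Phi^t(0)$ with an explicit sequence. Let $m$ be the number of sites $j<i$ in the tree of $i$, and write $G_i=(G_{ij})_{j<i}$. Starting from $a_0=0$ and $\tilde w_0=0$, define
$$a_{t+1}=a_t+\frac mN(1-\tanh a_t),\qquad \tilde w_{t+1}=\tilde w_t+\frac{1-\tanh a_t}{N}\,G_i .$$
On $V_k$ we have $G_i\cdot\sigma_{<i}=m\sigma_i$, and hence $\tilde w_t\cdot\sigma_{<i}=a_t\sigma_i$. It follows that
$$\Phi(\tilde w_t)=\tilde w_t+\frac{1-\tanh a_t}{N}\,\hat G_i ,$$
which is within $\zeta/\sqrt N$ of $\tilde w_{t+1}$. By the Lipschitz property, $\|w_t-\tilde w_t\|\le t\zeta/\sqrt N$. After $\tau=4N^2$ steps, every $\sigma\in V_k$ therefore satisfies
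$$\sigma_if_i\ge a_\tau-\tau\zeta=a_\tau-\frac1{8N}.$$

The $i$th factor in Eq. (2) is $(1+e^{-2\sigma_if_i})^{-1}$. If $m=0$, then $a_\tau=0$ and the factor is at least $\frac12e^{-1/(4N)}$. If $m\ge1$, then
$$e^{2a_{t+1}}\ge e^{2a_t}\left[1+\frac{4}{N(e^{2a_t}+1)}\right]\ge e^{2a_t}+\frac2N .$$
In this case $e^{2a_\tau}\ge8N$, and the factor is at least $[1+1/(4N)]^{-1}\ge e^{-1/(4N)}$. Exactly one site per tree has $m=0$. Multiplying the $N$ factors gives the first bound.

For the second bound, each step changes each weight by at most $2/N$. Thus $|f_i|\le8N^2$, and every factor is at least $e^{-17N^2}$. ∎

*Conclusion.* On $V_{k+1}$, Eq. (6) and Lemma 2 give $\rho_{k+1}/q\le4e^{1/4+6N/R}\le6$. Outside $V_{k+1}$ they give $\rho_{k+1}\le e^{-R}\le q$. Lemma 1 therefore applies with $B=6$ and $\Omega$ equal to the whole space. The resulting error $M(5/6)^{\theta_g}$ is negligible, which proves (∗).

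By Eq. (6), all final replicas then lie in $V_K$, except with negligible probability. The cost is dominated by $K\tau$ gradient steps of $O(MN^2)$ operations each, which is $O(N^{13}\ln N)$. ∎

### C. Classical annealing at strong disorder: proof of Theorem 1(b)

Place $\lfloor L/5\rfloor^3$ boxes of size $3\times3\times4$ on a grid of spacing five. No bond touches two boxes. The two interior sites of a box form its *dimer*, with even site $a$ and odd site $b$. Dominant bonds are a familiar source of metastability [18], and we use them here and in the next subsection.

Call a dimer *isolated* if $|g_{ab}|\ge1$ and its ten other bonds have $|g_e|\le1/2$. These events are independent and have constant probability, so a typical instance has $n\ge c_0N$ isolated dimers, with $c_0>0$. Let $Y(\sigma)\in\{\pm1\}^n$ list their odd spins. Almost surely there is a single pair of ground states $\pm\sigma^*$. A successful run must visit a configuration with $Y=\pm Y(\sigma^*)$.

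Set $\beta^*=2^{\lambda/2}$, and split the run after the last stage with $\beta_k\le\beta^*$.

*First part.* Let $H'$ be $H$ with the ten weak bonds of every isolated dimer removed. Then $\beta^*|H-H'|\le3N2^{-\lambda/2}$.

The run consists of at most $(N+2)S$ elementary random choices: drawing an initial replica, drawing a parent, or deciding a flip. In the first part, replacing $H$ by $H'$ changes the conditional law of each choice by at most $6N2^{-\lambda/2}$. The runs for $H$ and $H'$, with the same hyperparameters, can therefore be coupled to agree throughout this part, except with probability $6N(N+2)S\,2^{-\lambda/2}$.

For $H'$, reversing one isolated dimer in all replicas at all times preserves the law of the run. Hence $Y$ is uniformly distributed for each replica at each time. At most $2S$ configurations are visited, so $\pm Y(\sigma^*)$ appears with probability at most $4S\,2^{-n}$.

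*Second part.* A flip that satisfies the central bond of an isolated dimer lowers the energy and is accepted. A flip that violates it costs at least $1$, and is accepted with probability at most $e^{-\beta^*}$. Except with probability $NSe^{-\beta^*}$, no flip of the second kind occurs.

In that case, the update of $a$ in each sweep leaves the central bond satisfied, so $b$ does not flip. Resampling only copies replicas. No new value of $Y$ can therefore appear.

Adding the three contributions gives
$$P\le S\left[4\cdot2^{-n}+6N(N+2)2^{-\lambda/2}+Ne^{-\beta^*}\right]\le Se^{-cN}.\qquad∎$$

### D. Classical annealing with Gaussian couplings: proof of Theorem 2

*Traps.* We use the same boxes. The 34 surface sites of a box form its *cage*, which is connected and contains the ten neighbors of the dimer. Fix a spanning tree of the cage and a root bond in that tree.

Give each site of the box a *partner*. The sites $a$ and $b$ are partners of each other, as are the two ends of the root bond. The partner of any other cage site is the next site on its tree path to the root.

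Let $h_a$ be the sum of the five couplings from $a$ to the cage, and define $h_b$ likewise. For $\delta\le1/10$, call the box a *$\delta$-trap* if the following hold.

1. The root coupling lies in $[203,204]$. Any other tree bond, whose removal cuts $m$ sites off from the root, has its coupling in $[6m-1,6m]$.
2. $J_{ab}\in[2,3]$, and all remaining bonds touching the box have $|J_e|\le1/5$.
3. $\delta/2\le h_a+h_b\le\delta$.

A box is a $\delta$-trap with probability at least a constant times $\delta$. To see this, restrict nine of the dimer–cage couplings to $[-1/100,1/100]$. Condition 3 then confines the tenth to an interval of length $\delta/2$ inside $[-1/5,1/5]$, and all other conditions have fixed positive probability.

Different boxes are independent. By Chernoff's bound, a typical instance has at least $c_1N\delta$ traps, simultaneously for all powers of two $\delta\in[1/(2\sqrt N),1/10]$. We choose $\delta$ to be the power of two in $(1/(2\Lambda),1/\Lambda]$. It lies in this range because $\ln N\le\Lambda\le\sqrt N$, where we take $c\le1$.

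*Energies in a trap.* At each cage site, the coupling to the partner exceeds the sum of the other five strengths by at least $4$. At each dimer site it does so by at least $1$. Hence, whatever the other spins are:

- flipping a spin that differs from its partner lowers the energy;
- flipping a spin that equals its partner costs at least $8$ in the cage, and between $2$ and $8$ in the dimer.

Call a trap *locked* if every spin equals its partner. The cage and the dimer are then each uniform, and we let $y=\pm1$ be their relative sign. Call the trap *excited* if it is locked with $y=-1$. Reversing the dimer of an excited trap lowers $H$ by $2(h_a+h_b)\ge\delta$. Traps share no bonds, so
$$H(\sigma)-E_0\ge\delta\times(\text{number of excited traps}).\tag{7}$$

In a locked trap, the cheapest flip is that of a dimer spin. Its cost $A_y$ satisfies
$$A_y=2\bigl[J_{ab}+\min(yh_a,yh_b)\bigr]\in[2,8],\qquad A_+-A_-=2(h_a+h_b)\le2\delta .\tag{8}$$

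**Lemma 3.** *Start one replica from $\rho_{\beta_0}$ and apply $t\le S$ sweeps at inverse temperatures $\beta_0\le\beta(1)\le\dots\le\beta(t)$. The indicators that the traps are then excited stochastically dominate independent Bernoulli variables of mean $c_2$, where $c_2>0$ depends only on $\beta_0$.*

*Proof.* Call a sweep *quiet* for a trap if all 36 of its uniform numbers exceed $e^{-2\beta_0}$. This has probability $\gamma=(1-e^{-2\beta_0})^{36}$. In a quiet sweep each spin simply copies its partner. The first quiet sweep aligns the dimer and the root pair, and each further one aligns at least one more level of the tree. Thus 33 consecutive quiet sweeps lock the trap, from any initial state.

Group the sweeps into blocks of 35. Keep the complete blocks $j=1,\dots,j_*$ for which $\beta(35j)\le1/\delta$; there may be none. For a given trap, put
$$\Gamma=\gamma^{35},\qquad\varepsilon_0=e^{-2\beta_0},\qquad\varepsilon_j=e^{-\beta(35j)A_-}\quad(j\ge1).$$

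*Staying excited.* An excited trap does not move during block $j$ if all its $35\times36=1260$ uniform numbers exceed $\varepsilon_{j-1}$. This has probability
$$P^{\rm stay}_j=(1-\varepsilon_{j-1})^{1260}\ge\Gamma .$$

*Becoming excited.* From any state, first ask for 33 quiet sweeps. If the resulting locked state is excited, ask for two more. Otherwise, ask that in sweep 34 of the block the cheaper dimer spin has $U\le e^{-\beta A_+}$ and the other 35 numbers exceed $e^{-2\beta_0}$, and that sweep 35 is quiet. The cheaper spin then flips, its partner follows at its next update, and the cage does not move. In both cases the trap ends the block excited. By Eq. (8) and $\beta\delta\le1$, the prescribed event has probability at least
$$P^{\rm in}_j=\Gamma e^{-2}\varepsilon_j\le P^{\rm stay}_j .$$

*Comparison with independent chains.* All couplings touching a trap are bounded by 204. Under $\rho_{\beta_0}$, the trap is therefore excited with conditional probability at least a constant $v_0>0$, whatever the spins outside its box. Initially, then, the indicators dominate independent Bernoulli variables of mean $v_0$.

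Given the configuration at the start of a block, the events prescribed above for different traps involve disjoint sets of uniform numbers. They are thus independent. We thin them with independent coins to the exact probabilities $P_j^{\rm stay}$ or $P_j^{\rm in}$, according to whether the comparison variable is currently 1 or 0. This is possible because $P_j^{\rm in}\le P_j^{\rm stay}$. By induction, the indicators dominate independent two-state chains whose occupation probabilities obey
$$v_j=v_{j-1}P^{\rm stay}_j+(1-v_{j-1})P^{\rm in}_j .$$

We claim that $z_j:=v_jP^{\rm stay}_{j+1}$ never falls below
$$z=\min\bigl(v_0\Gamma,\ \Gamma^2e^{-2}/2520\bigr).$$
This holds for $j=0$. Suppose $z_{j-1}\ge z$. If $v_{j-1}\ge1/2$, then $z_j\ge\Gamma^2/2\ge z$. Otherwise
$$z_j\ge\bigl(z+\tfrac12P^{\rm in}_j\bigr)P^{\rm stay}_{j+1}\ge z(1-1260\,\varepsilon_j)+\tfrac12\Gamma^2e^{-2}\varepsilon_j\ge z .$$
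Hence $v_{j_*}\ge z$.

*The remaining sweeps.* At most 34 of them have $\beta\le1/\delta$, and we ask these to be quiet. In all the others we ask every uniform number of the trap to exceed $e^{-2/\delta}\le(NS)^{-2}$. An excited trap then stays excited. These events are independent across traps, and each has probability at least $\gamma^{34}[1-36S/(NS)^2]\ge\gamma^{34}/2$. We can take $c_2=z\gamma^{34}/2$. ∎

*One trajectory.* There are at least $c_1N/(2\Lambda)$ traps. By Lemma 3 and Chernoff's bound, at least a fraction $c_2/2$ of them are excited at any given time, except with probability $\exp[-c_1c_2N/(16\Lambda)]$. Set $c=c_1c_2/32$. By Eq. (7), the bound (3) then fails at a given time with probability at most $e^{-2cN/\Lambda}$.

*The population.* For SA, we take a union bound over at most $2S\le e^\Lambda$ pairs of a replica and a time.

For PA, assign the uniform numbers of all sweeps in advance to the $M$ slots of the population. A fixed sequence of slots $(m_0,\dots,m_K)$ defines a trajectory: start from initial replica $m_0$, and use the numbers of slot $m_k$ during stage $k$. This trajectory has the law considered in Lemma 3. Whatever the resampling does, every visited configuration lies on one such trajectory. There are at most $2SM^K\le e^{(K+1)\Lambda}$ pairs of a sequence and a time.

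In both cases, the probability that Eq. (3) ever fails is at most
$$e^{(r+1)\Lambda-2cN/\Lambda}\le e^{-cN/\Lambda}.$$

It remains to deduce Eq. (4). If $(r+1)\Lambda^2\le cN$, then $P\le e^{-cN/\Lambda}\le e^{-\sqrt{cN}}$. Otherwise $NS>\exp\sqrt{cN/(r+1)}$. Either case gives Eq. (4). ∎

### E. Global Annealing on the diluted lattice: proof of Theorem 3

*Typical couplings.* For bond percolation on $\mathbb Z^3$ with $p<p_c$, the probability that a given site lies in a cluster of at least $n$ sites decays exponentially in $n$ [19, Theorem 6.75]. For $n<L/2$, the probability is the same on the periodic lattice. Hence, for some $\kappa=\kappa(p)$, all clusters of a typical instance have at most $s=\kappa\ln N$ sites. We take $M=\lceil N^32^s\rceil$.

A typical instance also has no energy level in $(E_0,E_0+N^{-2})$. This is the usual isolation argument [20]. Such a level would give an occupied bond $ij$ for which the minima of $H$ under $\sigma_i\sigma_j=-1$ and under $\sigma_i\sigma_j=+1$ differ by less than $N^{-2}$. Their difference is $2J_{ij}$ plus a function of the other couplings. The event therefore has probability at most $N^{-2}$ per bond, and $3/N$ in total.

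Consequently, $\rho_K$ gives weight at most $2^Ne^{-N^2}$ to excited states. It remains to prove (∗). We write $\rho_k=\prod_C\rho_{k,C}$ and $H=\sum_CH_C$.

*Training.* The count $n_C(\omega)$ is binomial with mean $\mu=M\rho_{k,C}(\omega)$. Chernoff's bound gives
$$\Pr\bigl[n_C(\omega)+N^2\le(1-1/N)\mu\bigr]\le\exp\left[-\frac{(\mu/N+N^2)^2}{2\mu}\right]\le e^{-2N}.$$
There are at most $N2^s$ counts, and $N^22^{|C|}\le M/N$. Except with negligible probability, we therefore have for all $C$
$$q_C\ge(1-2/N)\,\rho_{k,C},\qquad\text{and hence}\qquad q\ge\rho_k/8 .\tag{9}$$

*The set $\Omega$.* Put $X_C=\beta_k(H_C-\min H_C)$ and $X=\sum_CX_C$. Define
$$\Omega=\{\sigma:\ X(\sigma)\ge\langle X\rangle_k-1/\eta\},$$
where $\langle\cdot\rangle_k$ is the mean under $\rho_k$. With $\eta'=e^\eta-1\le2\eta$, Jensen's inequality gives, on $\Omega$,
$$\frac{\rho_{k+1}}{\rho_k}=\frac{e^{-\eta'X}}{\langle e^{-\eta'X}\rangle_k}\le e^{\eta'(\langle X\rangle_k-X)}\le e^2 .$$
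Together with Eq. (9), this shows that $\rho_{k+1}\le60\,q$ on $\Omega$.

*Measures concentrated on $\Omega$.* At any $\beta$, the quantity $\beta\langle H_C-\min H_C\rangle_\beta$ is at most the entropy of the cluster, and hence at most $s$. Thus
$$\sum_\omega\left|\frac{\partial\rho_{\beta,C}(\omega)}{\partial\ln\beta}\right|=\beta\bigl\langle|H_C-\langle H_C\rangle_\beta|\bigr\rangle_\beta\le2s .$$
The distance between $\rho_{k,C}$ and $\rho_{k+1,C}$ is therefore at most $s\eta$.

Call a product measure over clusters *admissible* if each factor is within distance $2s\eta$ of $\rho_{k+1,C}$. The measures $\rho_k$ and $\rho_{k+1}$ are admissible, and so is $q$ when Eq. (9) holds. Sweeps at $\beta_{k+1}$ preserve admissibility, because they act independently on the clusters and preserve each $\rho_{k+1,C}$.

Let $\nu$ be admissible, and put $u=\ln^2N$ and $\tilde X=\sum_C\min(X_C,u)\le X$. Since $\rho_{k,C}\le e^{-X_C}$, we have $\langle X-\tilde X\rangle_k\le N2^sue^{-u}\le1$. Each factor of $\nu$ is within distance $3s\eta$ of $\rho_{k,C}$, so
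$$\mathbb E_\nu\tilde X\ge\langle X\rangle_k-1-3s\eta uN\ge\langle X\rangle_k-\frac1{2\eta}.$$
The last step uses $3s\eta uN=3\kappa\sqrt N\ll1/\eta$. Hoeffding's inequality, applied to at most $N$ independent terms in $[0,u]$, now gives
$$\nu(\Omega^c)\le\exp\left[-\frac1{2\eta^2Nu^2}\right]=e^{-\frac12\ln^2N}.\tag{10}$$

*Conclusion.* Draw all proposals and all uniform numbers of the stage in advance. Just before any global move, a replica equals either its input configuration or one of its earlier proposals, evolved by the intervening sweeps alone. This gives at most $\theta_g^2$ candidate configurations per replica, each defined without reference to the acceptance decisions.

A candidate built from the input has an admissible law. A candidate built from a proposal has an admissible law conditionally on any input population for which Eq. (9) holds. By Eq. (10), the expected sum of the exit probabilities, on the event (9), is at most $M\theta_g^2e^{-\frac12\ln^2N}$.

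This quantity is negligible. So are $M\rho_{k+1}(\Omega^c)$ and $M[1-\rho_{k+1}(\Omega)/60]^{\theta_g}$. Lemma 1 with $B=60$ proves (∗). Finally, $K$, $M$ and the total size of the tables are polynomial in $N$, and hence so is the running time. ∎

## V. Data Availability

This work is analytical. No simulations were run and no data were produced.
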